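\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{properties}{\begin{enumerate}[label={\normalfont(\thetheorem\alph*)},leftmargin=*,itemsep=0pt,topsep=3pt]}{\end{enumerate}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CKM}{\textsf{CKM}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\price}{\mathsf{price}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\merge}{\mathsf{merge}}

\title{Polylogarithmic Approximation for $k$-Means with\\ Non-Uniform Soft Capacities and No Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-clustering with non-uniform soft capacities in general metrics. Tree embeddings give an $O(\log k)$-approximation for the $k$-median objective, but they do not control squared distances. For $k$-means, earlier polynomial-time algorithms with polylogarithmic ratios need equal capacities or relax the constraints.

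We give a deterministic $O(\log^5 k)$-approximation for $k$-means that opens at most $k$ facilities and respects every capacity. The same algorithm has a polylogarithmic ratio for every monotone symmetric norm of the connection distances. With $(1+\eps)k$ facilities, its ratio for $k$-median and $k$-means is polylogarithmic in $1/\eps$. For $k$-median this improves exponentially on the $O(\eps^{-2}\log(1/\eps))$ ratio of Li [SODA'16] in the same model.
\end{abstract}

\section{Introduction}

An instance of capacitated $k$-clustering consists of facilities $F$ with capacities $u_i\in\mathbb{Z}_{>0}$, a set $C$ of $n\ge2$ clients, a metric $d$ on $F\cup C$, and a positive integer $k\le n$. A solution opens at most $k$ facilities and connects every client to one of them, with at most $u_i$ clients connected to an open facility $i$. The objective is a norm of the vector $(d_j)_{j\in C}$, where $d_j$ is the distance from $j$ to its facility. The $\ell_1$ norm gives capacitated $k$-median (\CKM), the squared $\ell_2$ norm gives capacitated $k$-means, and the $\ell_\infty$ norm gives capacitated $k$-center. With \emph{hard} capacities a facility can be opened only once. With \emph{soft} capacities it can be opened several times, and every copy counts towards $k$. Capacities are \emph{uniform} if they are all equal.

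Most work on \CKM{} obtains a constant ratio by violating a constraint. For non-uniform soft capacities, Chuzhoy and Rabani \cite{CR05} did so by exceeding the capacities by a constant factor, and Li \cite{Li16} obtained the ratio $O(\eps^{-2}\log(1/\eps))$ with $(1+\eps)k$ facilities. For non-uniform hard capacities, Byrka et al.\ \cite{BFR15} achieved capacity violation $3+\eps$, and Demirci and Li \cite{DL16} brought it down to $1+\eps$ with ratio $O(\eps^{-5})$. Dai and Li \cite{DaL26} recently gave simpler algorithms for hard capacities and either kind of $(1+\eps)$-violation, again with ratios polynomial in $1/\eps$. Without violation, the best published ratio for \CKM{} is $O(\log k)$ \cite{ABM19}. It comes from embedding the metric into a random tree \cite{FRT04} and running a dynamic program. At the other extreme, capacitated $k$-center has true constant approximations \cite{CHK12,ABC15}.

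Much less is known for the objectives in between, $k$-means included. A tree embedding bounds the expected stretch of a distance, but the expected squared stretch can be polynomially large even on a cycle. For \emph{uniform} capacities one can instead open too many facilities and remove them greedily. Anthony et al.\ \cite{AGG10} analyzed this method for $k$-median, and Cheng, Mo and Ding \cite{CMD26} showed that it has ratio $O(\log^2(1/\eps))$ for $k$-means with $(1+\eps)k$ facilities. For $k$-means with \emph{non-uniform} capacities, the known algorithms take time exponential in $k$ \cite{CL19}, or open a constant factor more facilities, or open $(1+\eps)k$ facilities and need soft capacities and bounded doubling dimension \cite{CMD26}. We know of no earlier polynomial-time $k^{o(1)}$-approximation for this problem in general metrics that satisfies both constraints, even when capacities are soft.

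\subsection{Our Result}

We give true polylogarithmic approximations for non-uniform soft capacities under all of these objectives. The integer $s\ge0$ below is the number of extra facilities we are allowed to open; the main case is $s=0$. All ratios are relative to the best solution with $k$ facilities. Let
\[
\lambda:=\log_2\Big(2+\frac{k}{s+1}\Big).
\]

\begin{theorem}\label{thm:lp}
For every fixed integer $p\ge1$, there is a deterministic polynomial-time algorithm for $k$-clustering with non-uniform soft capacities that opens at most $k+s$ facilities, respects all capacities, and has ratio $O(p\lambda^{2+1/p})$ for the $\ell_p$ norm. In particular, $k$-means with non-uniform soft capacities has an $O(\log^5k)$-approximation without any violation.
\end{theorem}

\begin{theorem}\label{thm:norm}
For every monotone symmetric norm given by a value oracle, the same holds with ratio $O(\lambda^3\log^2n)$.
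\end{theorem}

Taking $s=\lfloor\eps k\rfloor$ with $\eps\le1/2$ in Theorem~\ref{thm:lp} gives the ratios $O(\log^3(1/\eps))$ for $k$-median and $O(\log^5(1/\eps))$ for $k$-means. The running time is bounded by a polynomial that does not depend on $\eps$.

The results have two limitations. The ratios for $s=0$ are not constant, and for $k$-median with $s=0$ the $O(\log k)$ bound of \cite{ABM19} remains better. Also, the proofs use soft capacities in an essential way, in Lemmas~\ref{lem:projection} and~\ref{lem:open}, so we obtain no result for non-uniform hard capacities.

\smallskip
\noindent\textbf{Our Techniques.}\
We start from the reverse greedy algorithm of Chrobak, Kenyon and Young \cite{CKY06}. Its analysis for uniform capacities \cite{AGG10,CMD26} rests on a \emph{projection property}: every set of open facilities has a subset of size at most $k$ whose cost is larger by only an additive multiple of the optimum. This is false for non-uniform capacities. Two open facilities of capacity $1$ contain no substitute for one facility of capacity $2$.

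We recover the property in a relaxed problem. In place of facilities we maintain \emph{depots}, which are points that can later be replaced by a facility. A depot can get more capacity by using a larger facility farther away. We model this by \emph{slots} of additional capacity. When the optimum is scaled to $1$, a slot of level $\ell$ has price $2^\ell/k$, and the relaxation lets us buy any fraction of it. We show that slots of level at most $\ell$ suffice to project onto $k+O(k/2^\ell)$ depots. Reverse greedy then gives one cheap relaxed solution for each level.

The last of these solutions has the right number of depots, but it may use tiny fractions of many expensive slots. We round it by going back down through the levels. We move the clients to the depots of the solution of level $\ell-1$, and make the flow from there to our current depots acyclic. Each tree of this flow has at most one fractional slot. The solution of level $\ell-1$ has only $O(k/2^\ell)$ depots too many, so we can switch to it in all but $O(k/2^\ell)$ trees. In the remaining trees we buy the fractional slots outright, for a total price of $O(1)$. The cost of the current solution enters this step with coefficient one, so the losses at different levels add up and do not multiply.

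The forest structure of extreme solutions is a standard tool \cite{LST90}. It was used for capacitated clustering in \cite{AGG10,ABG15}, and in \cite{CMD26} to give some groups of clients their own facilities back. Our contributions are the relaxation by slots, its projection property, and the level-by-level rounding.

\smallskip
\noindent\textbf{Organization.}\
Section~\ref{sec:relax} states a general form of our result and defines the relaxed problem. Section~\ref{sec:initial} finds an initial relaxed solution, and Section~\ref{sec:plans} constructs one for every level. Section~\ref{sec:rounding} rounds these solutions and derives Theorems~\ref{thm:lp} and~\ref{thm:norm}.

\section{Cost Functions and the Relaxed Problem}\label{sec:relax}

We treat all norms through separable convex costs. A function $f:\R_{\ge0}\to\R_{\ge0}$ is \emph{$p$-admissible}, for an integer $p\ge1$, if it is convex, $f(0)=0$, and $f(\gamma r)\le\gamma^pf(r)$ for all $\gamma\ge1$ and $r\ge0$. Such a function is non-decreasing. We assume that $f$ maps rationals to rationals and can be evaluated in polynomial time.

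Let $t_\ell:=\lfloor10k/2^\ell\rfloor$ for $\ell\ge0$, and let $J$ be the smallest positive integer with $t_J\le s$. Then $J=O(\lambda)$. Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:main}
Let $f$ be $p$-admissible, and suppose that some solution with at most $k$ facilities has $\sum_jf(d_j)\le1$. Then we can find, deterministically and in polynomial time, a solution with at most $k+s$ facilities that respects the soft capacities and satisfies
\[
\sum_{j\in C}f\Big(\frac{d_j}{200pJ^2}\Big)\le23J.
\]
\end{theorem}

\noindent\textbf{Notations}\ \
We fix a solution as in the hypothesis, for use in the analysis only. Let $O$ be the set of its open copies that serve at least one client; different copies of a facility are different elements of $O$. For $o\in O$, let $C_o$ be its set of clients and let $n_o:=|C_o|\le u_o$. Thus $|O|\le k$ and $\sum_o\sum_{j\in C_o}f(d(o,j))\le1$.

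For $\tau>0$, the cost of distance $r$ \emph{at scale $\tau$} is $\phi_\tau(r):=\tau f(r/\tau)$, so $\phi_1=f$. We also set
\[
M:=10J,\qquad \Lambda:=4pM,\qquad c_\ell:=2^\ell/k,\qquad \psi(r):=\phi_{\Lambda+1}(r)/M.
\]

\begin{lemma}\label{lem:phi}
For all $\tau,\sigma>0$ and $r,r',r''\ge0$:
\begin{properties}
\item if $r\le r'+r''$, then $\phi_{\tau+\sigma}(r)\le\phi_\tau(r')+\phi_\sigma(r'')$; \label{p:triangle}
\item $\phi_{\tau+\sigma}(r)\le\phi_\tau(r)$; \label{p:monotone}
\item $\phi_\Lambda(r)\le(1+1/M)\,\phi_{\Lambda+2}(r)$. \label{p:rescale}
\end{properties}
\end{lemma}
\begin{proof}
The number $\frac{r'+r''}{\tau+\sigma}$ is the average of $r'/\tau$ and $r''/\sigma$ with weights proportional to $\tau$ and $\sigma$. So monotonicity and convexity of $f$ give Property~\ref{p:triangle}. The case $r'=r$, $r''=0$ is Property~\ref{p:monotone}. The growth condition gives $\phi_\Lambda(r)\le(1+2/\Lambda)^{p-1}\phi_{\Lambda+2}(r)$, and $(1+2/\Lambda)^{p-1}\le e^{1/(2M)}\le1+1/M$.
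\end{proof}

\noindent\textbf{Depots, Slots and Plans}\ \
A \emph{depot} is an object placed at a point of $F\cup C$. Several depots may share a point. For a depot $a$ and $0\le\ell\le J$, define
\[
\kappa_{a,\ell}:=\max_{i\in F}\ \min\Big\{u_i,\ \frac{c_\ell}{\psi(d(a,i))}\Big\}>0,
\]
where division by zero gives $\infty$. This is the largest demand that $a$ can forward to a single facility for a cost of at most $c_\ell$, when moving one unit over distance $r$ costs $\psi(r)$. It depends only on the location of $a$.

We call $\kappa_{a,0}$ the \emph{base capacity} of $a$. For each $1\le\ell\le J$, the depot also has a \emph{slot of level $\ell$}, with size $g_{a,\ell}:=\kappa_{a,\ell}-\kappa_{a,\ell-1}\ge0$ and price $c_\ell$.

\begin{definition}
A \emph{plan} $P=(T,x,z)$ consists of a finite set $T$ of depots, numbers $x_{a,j}\ge0$ for $a\in T$, $j\in C$, and numbers $z_{a,\ell}\in[0,1]$ for $a\in T$, $1\le\ell\le J$, such that
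\begin{align}
\sum_{a\in T}x_{a,j}&=1 &&\forall j\in C,\nonumber\\
L_a:=\sum_{j\in C}x_{a,j}&\le\kappa_{a,0}+\sum_{\ell}g_{a,\ell}z_{a,\ell} &&\forall a\in T.\label{eq:capacity}
\end{align}
We call $L_a$ the \emph{load} of $a$, write $|P|:=|T|$, and define
\[
\conn_\tau(P):=\sum_{a,j}x_{a,j}\phi_\tau(d(a,j)),\quad
\price(P):=\sum_{a,\ell}c_\ell z_{a,\ell},\quad
\cost_\tau(P):=\conn_\tau(P)+\price(P).
\]
The plan is \emph{$\ell$-bounded} if $z_{a,m}=0$ whenever $m>\ell$. It is \emph{$\ell$-integral} if $z_{a,m}\in\{0,1\}$ whenever $m>\ell$.
\end{definition}

Every $\ell$-bounded plan is $\ell$-integral, and a $0$-integral plan has no fractional slot. By Property~\ref{p:monotone}, $\cost_\tau(P)$ does not increase with $\tau$.

For $0\le L\le\kappa_{a,\ell}$, let $H^\ell_a(L)$ be the least price of a fractional purchase of slots of level at most $\ell$ at $a$ that satisfies~\eqref{eq:capacity} for load $L$.

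\begin{lemma}\label{lem:H}
The function $H^\ell_a$ has the following properties:
\begin{properties}
\item it is convex and non-negative, and $H_a^\ell(0)=0$; \label{p:convex}
\item if $0\le\theta\le u_i$ and $\theta\psi(d(a,i))\le c_\ell$ for some $i\in F$, then $\theta\le\kappa_{a,\ell}$ and $H^\ell_a(\theta)\le4\theta\psi(d(a,i))$. \label{p:upgrade}
\end{properties}
\end{lemma}
\begin{proof}
Averaging purchases for two loads gives a purchase for the average load, and load $0$ needs no purchase. This proves Property~\ref{p:convex}.

For Property~\ref{p:upgrade}, let $m\le\ell$ be the least non-negative integer with $\theta\psi(d(a,i))\le c_m$. Then $\theta\le\kappa_{a,m}$. If $m=0$, the base capacity suffices. Otherwise we buy the slots of levels $1,\dots,m$ in full, and pay less than $2c_m=4c_{m-1}<4\theta\psi(d(a,i))$.
\end{proof}

\section{Representatives and the Initial Plan}\label{sec:initial}

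The algorithm begins with a cheap plan that has $O(k)$ depots and buys no slots. The depots are placed at representatives, which we select by the filtering method of Lin and Vitter \cite{LV92}.

\begin{lemma}\label{lem:initial}
We can find a $0$-bounded plan $Y_0$ with $|Y_0|\le10k$ and $\cost_\Lambda(Y_0)\le8$.
\end{lemma}
\begin{proof}
Solve the uncapacitated LP
\[
\min\sum_{i,j}\bar x_{i,j}f(d(i,j))\quad\text{s.t.}\quad\sum_i\bar x_{i,j}=1\ \ \forall j,\qquad0\le\bar x_{i,j}\le\bar y_i\ \ \forall i,j,\qquad\sum_i\bar y_i\le k.
\]
Its value is at most $1$. Let $r_j$ be the least radius for which the ball $B_j:=\{i\in F:d(i,j)\le r_j\}$ receives at least half of the assignment of $j$. At least half of that assignment goes to distance $r_j$ or more, so $\sum_jf(r_j)\le2$.

Scan the clients by non-decreasing $r_j$, and make $j$ a \emph{representative} if $B_j$ is disjoint from the balls of all earlier representatives. Each ball has $\bar y$-mass at least $1/2$, so there are at most $2k$ representatives. Every client $j$ is within distance $2r_j$ of one.

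For $o\in O$, let $v(o)$ be the representative closest to $o$, and let $D_o:=d(o,v(o))$. Every $j\in C_o$ satisfies $D_o\le d(o,j)+2r_j$ and $d(j,v(o))\le d(o,j)+D_o$. Applying Property~\ref{p:triangle} and summing over the clients gives
\[
\sum_on_o\phi_3(D_o)\le5\qquad\text{and}\qquad\sum_o\sum_{j\in C_o}\phi_4(d(j,v(o)))\le6.
\]
Moreover, $\kappa_{v(o),0}\ge\min\{n_o,c_0/\psi(D_o)\}$. Therefore
\[
\sum_o\frac{n_oc_0}{\kappa_{v(o),0}}\le\sum_o\big(c_0+n_o\psi(D_o)\big)\le1+\frac5M\le2.
\]

The algorithm sends each client $j$ to the representative $v$ that minimizes $\phi_\Lambda(d(j,v))+c_0/\kappa_{v,0}$. Comparing with the choice $v(o)$ for $j\in C_o$, we see that these minima sum to at most $8$. If $v$ receives $n_v$ clients, we place $\lceil n_v/\kappa_{v,0}\rceil$ depots at $v$ and spread the demand evenly over them. The base capacities suffice, and the cost is at most $8$. The number of depots is at most $8/c_0+2k=10k$.
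\end{proof}

\section{Constructing a Plan for Every Level}\label{sec:plans}

We now reduce the number of depots, admitting slots of higher levels as we go. The goal of this section is the following theorem.

\begin{theorem}\label{thm:plans}
We can find plans $Y_0,Y_1,\dots,Y_J$ such that, for every $\ell$,
\begin{properties}
\item $Y_\ell$ is $\ell$-bounded;
\item $|Y_\ell|\le k+t_\ell$;
\item $\cost_\Lambda(Y_\ell)\le5M$.
\end{properties}
\end{theorem}

For a set $T$ of depots, let $G_\ell(T)$ be the minimum of $\cost_\Lambda$ over all $\ell$-bounded plans with depot set $T$, or $\infty$ if there is none. This is the value of a minimum-cost flow problem. Each client $j$ has one unit of demand, and an arc of unit cost $\phi_\Lambda(d(a,j))$ to every depot $a$. Each depot has parallel arcs to a common sink: a free arc of capacity $\kappa_{a,0}$, and an arc of capacity $g_{a,m}$ and unit cost $c_m/g_{a,m}$ for every $1\le m\le\ell$ with $g_{a,m}>0$.

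We first show that $T$ has a small subset whose cost is not much larger. We then use this subset to analyze the greedy removal of depots.

\subsection{The Projection Property}

\begin{lemma}\label{lem:projection}
Let $G:=G_\ell(T)<\infty$. There is a set $Q\subseteq T$ such that
\begin{properties}
\item $G_\ell(Q)\le G+\frac5M(G+M)$; \label{p:proj-cost}
\item $|Q|\le k+\frac{G+1}{Mc_\ell}$. \label{p:proj-size}
\end{properties}
\end{lemma}
\begin{proof}
Take a plan $(T,x,z)$ attaining $G$. Let $L_a$ be its loads and let $V$ be its connection cost at scale $\Lambda$. Then $G=V+\sum_aH^\ell_a(L_a)$. For $o\in O$ and $a\in T$, define
\[
\theta_{o,a}:=\min\Big\{n_o,\ \frac{c_\ell}{\psi(d(o,a))}\Big\}>0,\qquad e_{o,a}:=\max\{L_a,\theta_{o,a}\}.
\]
The depot $a$ can carry the load $e_{o,a}$, either as it does now or by using a copy of the facility of $o$. Precisely, Property~\ref{p:upgrade} gives $e_{o,a}\le\kappa_{a,\ell}$ and
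\begin{equation}\label{eq:e}
H_a^\ell(e_{o,a})\le H^\ell_a(L_a)+4e_{o,a}\psi(d(o,a)).
\end{equation}

We move the clients of $C_o$ to $o$, and redistribute them by the following LP:
\begin{equation}\label{lp:projection}
\min\sum_{o,a}\xi_{o,a}\phi_{\Lambda+1}(d(o,a))\quad\text{s.t.}\quad
\sum_a\xi_{o,a}=n_o\ \ \forall o,\qquad\sum_o\frac{\xi_{o,a}}{e_{o,a}}\le1\ \ \forall a,\qquad\xi\ge0.
\end{equation}
The point $\xi_{o,a}=\sum_{j\in C_o}x_{a,j}$ is feasible because $e_{o,a}\ge L_a$. By Property~\ref{p:triangle}, its value is at most $V+1$. From now on let $\xi$ be an optimal vertex. Its value is also at most $V+1$, which means that
\begin{equation}\label{eq:psi}
\sum_{o,a}\xi_{o,a}\psi(d(o,a))\le\frac{V+1}M.
\end{equation}
Let $w_{o,a}:=\xi_{o,a}/e_{o,a}$, and call $\sum_ow_{o,a}\le1$ the \emph{usage} of $a$. We let $Q$ be the set of depots with positive usage.

\smallskip
\emph{Bounding the cost.} Assign a fraction $\xi_{o,a}/n_o$ of each client in $C_o$ to $a$. By Property~\ref{p:triangle}, the connection cost at scale $\Lambda+2$ is at most $V+2$. By Property~\ref{p:rescale}, the connection cost at scale $\Lambda$ is at most $(1+1/M)(V+2)$.

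The new load of $a$ is $\sum_ow_{o,a}e_{o,a}$, a convex combination of $0$ and the numbers $e_{o,a}$. By Property~\ref{p:convex} and~\eqref{eq:e}, slots of level at most $\ell$ support this load for a price of at most
\[
\sum_ow_{o,a}H^\ell_a(e_{o,a})\le H^\ell_a(L_a)+4\sum_o\xi_{o,a}\psi(d(o,a)).
\]
Summing over $a$ and using~\eqref{eq:psi}, we obtain
\[
G_\ell(Q)\le\Big(1+\frac1M\Big)(V+2)+\sum_aH^\ell_a(L_a)+\frac{4(V+1)}M=G+\frac{5V+6}M+2.
\]
Since $V\le G$ and $M\ge10$, Property~\ref{p:proj-cost} follows.

\smallskip
\emph{Bounding the size.} Consider the bipartite graph on $O\cup Q$ whose edges are the pairs with $\xi_{o,a}>0$. An edge is \emph{short} if $\theta_{o,a}=n_o$, and \emph{long} otherwise. A short edge has $w_{o,a}\le\xi_{o,a}/n_o$, and a long edge has $w_{o,a}\le\xi_{o,a}\psi(d(o,a))/c_\ell$.

For a set $X$ of nodes, let $\mu(X)$ be the total $w$-value of the long edges whose depot lies in $X$. By~\eqref{eq:psi}, $\mu(O\cup Q)\le(G+1)/(Mc_\ell)$. So it suffices to prove, for every connected component $X$, that
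\begin{equation}\label{eq:count}
|Q\cap X|\le|O\cap X|+\mu(X).
\end{equation}

Call a depot \emph{full} if its usage is $1$. The short edges at any $o\in O$ have total $w$-value at most $1$. Hence the total usage in $X$ is at most $|O\cap X|+\mu(X)$, and~\eqref{eq:count} holds if all depots in $X$ are full.

Suppose that some depot $a_0\in X$ is not full. Since $\xi$ is a vertex of~\eqref{lp:projection}, the columns of its positive variables are linearly independent when restricted to the tight rows. So the number of edges in $X$ is at most $|O\cap X|$ plus the number of full depots in $X$. On the other hand, $X$ is connected and has at least $|X|-1$ edges. It follows that $X$ is a tree and that $a_0$ is its only depot that is not full.

Deleting the long edges splits $X$ into \emph{blocks}. As above, the total usage in a block $B$ is at most $|O\cap B|+\mu(B)$. This bound is strict if some $o\in O\cap B$ is incident to a long edge, because the short edges at $o$ then carry less than $n_o$. Let $B_0$ be the block containing $a_0$. All other depots are full and $a_0$ has positive usage, so
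\begin{equation}\label{eq:blocks}
|Q\cap B|\le|O\cap B|+\mu(B)\quad\text{for }B\ne B_0,\qquad|Q\cap B_0|<|O\cap B_0|+\mu(B_0)+1.
\end{equation}

If $\mu(B_0)=0$, then integrality gives $|Q\cap B_0|\le|O\cap B_0|$, and~\eqref{eq:count} follows by summing over the blocks.

Otherwise, direct every long edge from its end in $O$ to its end in $Q$. The blocks and the long edges form an oriented tree in which some edge enters $B_0$. Walking backwards from $B_0$, we reach a block $B_1\ne B_0$ that has an outgoing edge and no incoming edge. Then $\mu(B_1)=0$, all depots in $B_1$ are full, and the bound on its usage is strict. By integrality, $|Q\cap B_1|\le|O\cap B_1|-1$. This saving cancels the additional $1$ for $B_0$ in~\eqref{eq:blocks}, and~\eqref{eq:count} follows again.
\end{proof}

\subsection{Removing Depots}

The next lemma is the usual supermodularity property of minimum-cost flows, which is also used in \cite{AGG10}. We include a proof for our network.

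\begin{lemma}\label{lem:super}
If $Q\subseteq T$ and $G_\ell(Q)<\infty$, then
\[
\sum_{a\in T\setminus Q}\big(G_\ell(T\setminus\{a\})-G_\ell(T)\big)\le G_\ell(Q)-G_\ell(T).
\]
\end{lemma}
\begin{proof}
Let $\pi$ and $\pi'$ be optimal flows for $T$ and $Q$, both viewed in the network for $T$. Decompose the circulation $\pi'-\pi$ into weighted simple cycles, each of which traverses every arc in the direction given by the sign of $\pi'-\pi$. Adding any subfamily of these cycles to $\pi$ gives a flow that lies between $\pi$ and $\pi'$ on every arc, and is therefore feasible. Since $\pi$ is optimal, every cycle has non-negative cost.

For $a\in T\setminus Q$, consider the cycles that leave the sink backwards along an arc of $a$. The flow $\pi'$ does not use $a$, so adding these cycles to $\pi$ removes all flow through $a$. Their total cost is thus at least $G_\ell(T\setminus\{a\})-G_\ell(T)$. A simple cycle leaves the sink at most once, so these families are disjoint for different $a$. All cycles together cost $G_\ell(Q)-G_\ell(T)$, and the lemma follows.
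\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plans}]
Take $Y_0$ from Lemma~\ref{lem:initial}, and let $T$ be its set of depots. For $\ell=1,\dots,J$, we run the following \emph{phase}. While $|T|>k+t_\ell$, remove from $T$ a depot $a$ that minimizes $G_\ell(T\setminus\{a\})$. At the end of the phase, let $Y_\ell$ be a plan attaining $G_\ell(T)$. Only the bound on the cost needs a proof.

Let $G$ denote the current value of $G_\ell(T)$. We show by induction that $G+M\le2eM$ at all times; as $M\ge10$, this implies $G+1\le5M$. Initially $G+M\le8+M\le2M$. Starting a new phase does not increase $G$.

Consider a removal in phase $\ell$ with $|T|=k+m$. Then $m\ge t_\ell+1>10k/2^\ell$. By the induction hypothesis, the set $Q$ from Lemma~\ref{lem:projection} satisfies $|Q|\le k+5k/2^\ell$, so $|T\setminus Q|\ge m/2$. By Lemma~\ref{lem:super} and Property~\ref{p:proj-cost}, the removal increases $G$ by at most
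\[
\frac2m\cdot\frac5M(G+M)=\frac{G+M}{Jm}.
\]
Phase $\ell$ has at most $t_{\ell-1}-t_\ell\le t_\ell+1$ removals, and $m\ge t_\ell+1$ in each of them. So $G+M$ grows by a factor of at most $e^{1/J}$ in one phase, and by a factor of at most $e$ over all phases. This completes the induction.
\end{proof}

\section{Rounding Algorithm}\label{sec:rounding}

Let $K:=k+t_J$, so that $K\le k+s$ and $K\le11k$. The plan $Y_J$ has at most $K$ depots, but buying all its fractional slots in full could be far too expensive. We get rid of these slots one level at a time, and never have more than $K$ depots.

Section~\ref{subsec:merge} describes one such step. Section~\ref{subsec:final} repeats it and opens the facilities, and Section~\ref{subsec:norms} applies the result to norms.

\subsection{The $\merge$ Procedure}\label{subsec:merge}

The procedure takes two plans. The first has few depots. The second may have a few more, but its fractional slots have lower levels. The output has the advantages of both.

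\begin{lemma}\label{lem:merge}
Let $1\le\ell\le J$, $\tau>0$ and $t\ge0$. Let $Z$ be an $\ell$-integral plan with $|Z|\le K$, and let $Y$ be an $(\ell-1)$-integral plan with $|Y|\le K+t$. We can find a plan $Z'=\merge(Z,Y)$ such that
\begin{properties}
\item $|Z'|\le K$; \label{p:merge-size}
\item $Z'$ is $(\ell-1)$-integral; \label{p:merge-int}
\item $\cost_{\tau+2\Lambda}(Z')\le\cost_\tau(Z)+2\cost_\Lambda(Y)+tc_\ell$. \label{p:merge-cost}
\end{properties}
\end{lemma}
\begin{proof}
We treat the depots of the two plans as distinct objects, even when they are collocated. We use $b$ for depots of $Y$ and $a$ for depots of $Z$. Let $x^Y$ and $x^Z$ be the two assignments, and let $L_b$ be the load of $b$ in $Y$. The following LP sends the loads of $Y$ to the depots of $Z$:
\begin{equation}\label{lp:merge}
\begin{aligned}
\min\quad&\sum_{b,a}\xi_{b,a}\phi_{\tau+\Lambda}(d(b,a))+\sum_{a,m}c_mz_{a,m}\\
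\text{s.t.}\quad&\sum_a\xi_{b,a}=L_b\ \ \forall b,\qquad\sum_b\xi_{b,a}\le\kappa_{a,0}+\sum_mg_{a,m}z_{a,m}\ \ \forall a,\qquad\xi\ge0.
\end{aligned}
\end{equation}
Here $z_{a,m}$ is a variable in $[0,1]$ for $m\le\ell$. For $m>\ell$ it is fixed to its value in $Z$, which is $0$ or $1$.

The slots of $Z$, together with $\xi_{b,a}=\sum_jx^Y_{b,j}x^Z_{a,j}$, form a feasible point. By Property~\ref{p:triangle}, $\phi_{\tau+\Lambda}(d(b,a))\le\phi_\Lambda(d(b,j))+\phi_\tau(d(a,j))$ for every client $j$. So the value of~\eqref{lp:merge} is at most $\cost_\Lambda(Y)+\cost_\tau(Z)$.

Let $(\xi,z)$ be an optimal vertex. Form the bipartite graph on all depots of $Y$ and $Z$ with an edge wherever $\xi_{b,a}>0$. Let $X$ be a connected component, possibly a single node. At a vertex, the columns of the variables that lie strictly between their bounds are linearly independent. The columns of the edges and slots in $X$ are supported on the $|X|$ rows that belong to $X$. Since $X$ has at least $|X|-1$ edges, it has \emph{at most one fractional slot}.

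Define the \emph{gain} of a component as its number of $Y$-depots minus its number of $Z$-depots. The gains sum to $|Y|-|Z|\ge|Y|-K$. We select components of positive gain one at a time, and stop as soon as the selected gains sum to at least $|Y|-K$. If $|Y|\le K$, we select none. Gains are integers and $|Y|-K\le t$, so at most $t$ components are selected. We build $Z'$ as follows.
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item In an unselected component, we keep the $Y$-depots with their slots and their assignment from $Y$, and discard the $Z$-depots.
\item In a selected component, we keep the $Z$-depots with the slots $z$, and round up the fractional slot if there is one. Each $Y$-depot $b$ is discarded. If $L_b>0$, every share $x^Y_{b,j}$ is forwarded to the depots $a$ in the proportions $\xi_{b,a}/L_b$.
\end{itemize}
Forwarded demand stays inside its component, and a kept depot $a$ receives exactly $\sum_b\xi_{b,a}$. Hence $Z'$ is a plan. Its size is $|Y|$ minus the total selected gain, which gives Property~\ref{p:merge-size}. All its fractional slots come from $Y$, which gives Property~\ref{p:merge-int}.

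At scale $\tau+2\Lambda$, a unit of client $j$ that stays at $b$ costs at most $\phi_\Lambda(d(b,j))$. A unit that is forwarded from $b$ to $a$ costs at most $\phi_\Lambda(d(b,j))+\phi_{\tau+\Lambda}(d(b,a))$. So, before slots are rounded up, the cost of $Z'$ is at most $\cost_\Lambda(Y)$ plus the value of~\eqref{lp:merge}. We round up at most $t$ slots, each of level at most $\ell$. This proves Property~\ref{p:merge-cost}.
\end{proof}

\subsection{Obtaining the Final Solution}\label{subsec:final}

Once no fractional slot is left, every depot has paid for the facility that it needs.

\begin{lemma}\label{lem:open}
Given a $0$-integral plan $P$ with $|P|\le K$ and a scale $\tau>0$, we can find a solution with at most $K$ facilities that respects the soft capacities and has
\[
\sum_{j}\phi_{\tau+\Lambda+1}(d_j)\le M\big(\cost_\tau(P)+11\big).
\]
\end{lemma}
\begin{proof}
Let $m(a)$ be the highest level of a slot bought at depot $a$, or $0$ if there is none. Then $L_a\le\kappa_{a,m(a)}$. By the definition of $\kappa$, there is a facility $i(a)$ with $u_{i(a)}\ge L_a$ and $L_a\psi(d(a,i(a)))\le c_{m(a)}$. For every depot $a$, we open a separate copy of $i(a)$ and move the load of $a$ to it.

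This fractional assignment respects the capacities. By Property~\ref{p:triangle}, its cost at scale $\tau+\Lambda+1$ is at most
\[
\conn_\tau(P)+M\sum_ac_{m(a)}\le\conn_\tau(P)+M\big(\price(P)+Kc_0\big)\le M\big(\cost_\tau(P)+11\big).
\]
The capacities are integers, so a minimum-cost flow computation gives an integral assignment that costs no more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the plans of Theorem~\ref{thm:plans}. Set $Z_J:=Y_J$, and $Z_{\ell-1}:=\merge(Z_\ell,Y_{\ell-1})$ for $\ell=J,\dots,1$. In step $\ell$, Lemma~\ref{lem:merge} is applied with $\tau=(2(J-\ell)+1)\Lambda$ and $t=t_{\ell-1}$, and we have $t_{\ell-1}c_\ell\le20$. So $Z_0$ is $0$-integral, $|Z_0|\le K$, and
\[
\cost_{(2J+1)\Lambda}(Z_0)\le5M+J(10M+20)\le170J^2.
\]
Let $A:=(2J+2)\Lambda+1$, so that $80pJ^2\le A\le200pJ^2$. Lemma~\ref{lem:open} gives a solution with at most $K\le k+s$ facilities and $\sum_j\phi_A(d_j)\le1810J^3$. Therefore
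\[
\sum_jf\Big(\frac{d_j}{200pJ^2}\Big)\le\sum_jf\Big(\frac{d_j}A\Big)\le\frac{1810J^3}{80pJ^2}\le23J.
\]

Every plan has $O(k)$ depots, and the algorithm solves polynomially many flow problems and LPs. LP~\eqref{lp:merge} depends on $Z$ only through its depots and its integral slots. Hence the bit length of the numbers does not grow from one call of $\merge$ to the next, and the running time is polynomial.
\end{proof}

\subsection{From Cost Functions to Norms}\label{subsec:norms}

Let $N$ be the objective norm, scaled so that each standard basis vector has norm $1$. It suffices to give an algorithm that, for any $U>0$ that is at least the optimum, finds a solution of norm at most $\alpha U$.

Indeed, let $\delta$ and $\Delta$ be the smallest and the largest positive client--facility distance; if there is none, the problem is trivial. The optimum is $0$ or lies in $[\delta,n\Delta]$. We try every power of two in $[\delta/(4\alpha),2n\Delta]$ as the value of $U$, and return the best solution found. We abandon a run if a plan violates one of the bounds proved above, which can happen only when $U$ is too small. The resulting ratio is at most $2\alpha$. If the optimum is $0$, then the smallest guess gives a solution of norm less than $\delta$, and hence of norm $0$.

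\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Apply Theorem~\ref{thm:main} to $f(r)=(r/U)^p$. The solution has $\ell_p$ norm at most $200pJ^2(23J)^{1/p}U=O(p\lambda^{2+1/p})U$. For $k$-means, take $p=2$ and square the bound.
\end{proof}

For a general norm we use two known ideas. The norm is controlled through sums of largest coordinates, as in Chakrabarty and Swamy \cite{CS19}. These sums are smoothed with an exponent of order $\log n$, as in Kesselheim, Molinaro and Singla \cite{KMS24}.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $p:=\lceil\log_2n\rceil$. Define $q(y):=y^p$ for $0\le y\le1$ and $q(y):=1+p(y-1)$ for $y\ge1$. This function is convex and satisfies $yq'(y)\le pq(y)$, so it is $p$-admissible. For all $y\ge0$ we have
\begin{equation}\label{eq:q}
p(y-1)\le q(y)\le py.
\end{equation}
Let $I$ be the set of powers of two in $[1,n]$. For $m\in I$, let $\nu_m$ be the norm of a vector with $m$ ones and $n-m$ zeros, and let $\rho_m:=U/\nu_m$. We use the $p$-admissible function
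\[
f(r):=\frac1{2p|I|}\sum_{m\in I}\frac1m\,q\Big(\frac r{2\rho_m}\Big).
\]

We first check the hypothesis of Theorem~\ref{thm:main}. Let $(d^*_j)$ be an optimal distance vector, and fix $m\in I$. Replace its $m$ largest entries by their average and all other entries by $0$. Since $N$ is monotone, symmetric and convex, the norm does not increase. So the $m$ largest entries sum to at most $m\rho_m$, and every other entry is at most $\rho_m$. By~\eqref{eq:q},
\[
\sum_jq\Big(\frac{d^*_j}{2\rho_m}\Big)\le\frac{pm}2+n2^{-p}\le2pm.
\]
It follows that $\sum_jf(d^*_j)\le1$.

Let $A:=200pJ^2$, and let $d_{(1)}\ge\dots\ge d_{(n)}$ be the distances in the solution given by Theorem~\ref{thm:main}. Put $y_m:=d_{(m)}/(2A\rho_m)$. At least $m$ clients have distance $d_{(m)}$ or more, so
\[
\sum_{m\in I}q(y_m)\le2p|I|\sum_jf(d_j/A)\le46p|I|J.
\]
By~\eqref{eq:q}, $\sum_{m\in I}y_m\le47|I|J$. For each $m\in I$, the entries whose ranks lie in $[m,2m)$ form a vector of norm at most $d_{(m)}\nu_m$. The triangle inequality now gives
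\[
N\big((d_j)_{j\in C}\big)\le\sum_{m\in I}d_{(m)}\nu_m=2AU\sum_{m\in I}y_m=O(\lambda^3\log^2n)\,U.\qedhere
\]
\end{proof}

\end{document}
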